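\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm U}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}
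\newcommand{\rd}{\mathrm d}

\begin{document}
\title{Cayley foliations of compact $\Spin(7)$-manifolds\\ and a $10/8$ theorem for non-spin families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,\Phi,g)$ be a compact $\Spin(7)$-manifold with finite fundamental group. We classify the foliations of $X$ by compact Cayley 4-folds: they exist only if the universal cover of $X$ is a product of two K3 surfaces, and then they lift to a product foliation. If $g$ has holonomy $\Spin(7)$ we prove more. The form $\Phi$ changes sign on every fibre of every nontrivial smooth fibration of $X$; there are no such fibrations at all unless $b_3(X)=0$ and $b_2(X)\ge 34$; and $X$ has no Riemannian foliation with Cayley leaves. This strengthens the theorem of Lin, Majewski and Rzemieniecki that such an $X$ has no submersion with Cayley fibres.

The main tool is a version of Furuta's $10/8$ theorem for families of spin 4-manifolds whose vertical tangent bundle need not be spin. If the fibre is simply-connected with signature $-16m<0$ and $b_+\le 2k$, the base has torsion-free cohomology, and the homological monodromy is trivial, we show that the obstruction $w$ to a vertical spin structure satisfies $\binom{k-1}{m-1}w^{k-m}=0$.
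\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Let $(X,\Phi,g)$ be a compact $\Spin(7)$-manifold. The 4-form $\Phi$ is a calibration, and its calibrated submanifolds are called Cayley 4-folds. By analogy with elliptic fibrations of K3 surfaces, one would like to study $X$ by decomposing it into Cayley 4-folds, as in Donaldson \cite[\S 5.3]{Don} and Englebert \cite{Eng}. A basic question is how regular such a decomposition can be.

In seven dimensions, Baraglia \cite{Bar1} showed that a compact manifold with holonomy $G_2$ has no submersion with coassociative fibres. The analogue in eight dimensions was proved recently by Lin, Majewski and Rzemieniecki \cite{LMR}: if $\Hol(g)=\Spin(7)$ there is no submersion $X\to B$ with Cayley fibres.

There is a weaker notion of nonsingular fibration, familiar from Seifert 3-manifolds and elliptic surfaces, namely a foliation with compact leaves. Every leaf is smooth, but some may be multiple. Cayley foliations with multiple leaves do occur, as in Example \ref{exK3}, and they are not covered by \cite{LMR}. Nor are the smaller holonomy groups. In Theorem \ref{thmC} we determine all foliations by compact Cayley 4-folds on all compact $\Spin(7)$-manifolds with finite fundamental group.

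For holonomy $\Spin(7)$ the obstruction hardly uses the Cayley equation. Theorem \ref{thmB} concerns an arbitrary smooth fibre bundle $X\to B$. It says that the fibres have dimension 4, and that each fibre, with either orientation, has a point at which $\Phi$ restricts to \emph{minus} the volume form. This lets us exclude foliations on which $\Phi$ is only assumed positive, which is an open condition.

These results depend on Theorem \ref{thmA}, a constraint on smooth families of spin 4-manifolds $F$. The obstruction to a spin structure on the vertical tangent bundle is a class $w\in H^2(B,\Z_2)$. Over a simply-connected 4-manifold $B$, it was known that $w=0$ if $F$ is homeomorphic to a K3 surface \cite{BaKo,KrMr}, and that $w^2=0$ if $F$ is homeomorphic to the elliptic surface $E(4)$ \cite{LMR}. We show that these are two cases of one formula, which holds for every simply-connected spin $F$ of nonzero signature, and for bases of any dimension.

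In \S\ref{s11}--\S\ref{s13} we fix notation and state the results we quote. Our theorems are stated in \S\ref{s14} and proved in \S\ref{s2}--\S\ref{s4}. Manifolds are smooth, connected and without boundary unless we say otherwise.

\subsection{$\Spin(7)$-manifolds and Cayley 4-folds}
\label{s11}

Our references are Joyce \cite[Ch.~10]{Joy} and Harvey and Lawson \cite{HaLa}.

\begin{dfn}
\label{defspin7}
Write $\R^8=\R^4\oplus\R^4$. On the first factor put
\[
\omega_1=\rd x_{12}+\rd x_{34},\qquad \omega_2=\rd x_{13}-\rd x_{24},\qquad \omega_3=\rd x_{14}+\rd x_{23},
\]
and let $\omega_1',\omega_2',\omega_3'$ be the same forms on the second factor. Then
\begin{equation}
\Phi_0=\rd x_{1234}+\rd x_{5678}+\omega_1\wedge\omega_1'+\omega_2\wedge\omega_2'-\omega_3\wedge\omega_3'
\label{eqPhi}
\end{equation}
has stabilizer $\Spin(7)\subset\SO(8)$. A \emph{$\Spin(7)$-manifold} $(X,\Phi,g)$ is an 8-manifold $X$ with a closed 4-form $\Phi$ pointwise isomorphic to $\Phi_0$, and the induced metric $g$ and orientation. Such an $X$ is spin, and $\Hol(g)\subseteq\Spin(7)$.

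For an oriented 4-plane $\Pi\subset T_xX$ write $\Phi\vert_\Pi=\Phi(\Pi)\vol_\Pi$. Then $\vert\Phi(\Pi)\vert\le 1$. We call $\Pi$ \emph{Cayley} if $\Phi(\Pi)=1$, and \emph{anti-Cayley} if $\Phi(\Pi)=-1$. The group $\Spin(7)$ acts transitively on Cayley planes. A \emph{Cayley 4-fold} is an oriented 4-submanifold whose tangent planes are all Cayley.
\end{dfn}

We write $\chi$ and $\sigma$ for the Euler characteristic and signature.

\begin{thm}[Joyce {\cite[\S 10.6]{Joy}}]
\label{thmJoyce}
Let $(X,\Phi,g)$ be a compact, simply-connected $\Spin(7)$-manifold. Then
\begin{equation}
48\hat A(X)=3\sigma(X)-\chi(X),
\label{eqAhat}
\end{equation}
and $\Hol(g)$ is $\Spin(7)$, $\SU(4)$, $\Sp(2)$ or $\SU(2)\times\SU(2)$, with $\hat A(X)=1,2,3$ or $4$, respectively. If $\Hol(g)=\Spin(7)$ then
\begin{equation}
\textstyle\int_X\alpha\wedge\alpha\wedge\Phi<0\qquad\text{for all }0\ne\alpha\in H^2(X,\R).
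\label{eqneg}
\end{equation}
\end{thm}

\subsection{Foliations}
\label{s12}

See Moerdijk and Mr\v cun \cite{MoMr} for background. All foliations are smooth.

\begin{dfn}
Let $\cF$ be a foliation of a $\Spin(7)$-manifold $(X,\Phi,g)$ with $T\cF$ oriented of rank 4. We call $\cF$ \emph{positive} if $\Phi(T_x\cF)>0$ for all $x\in X$, and \emph{Cayley} if $\Phi(T_x\cF)=1$ for all $x\in X$.

For a leaf $L$ of any foliation, write $H_L$ for its holonomy group in the sense of foliation theory, and $\tilde L\to L$ for the holonomy cover, with deck group $H_L$. A foliation is \emph{Riemannian} if it has a holonomy-invariant transverse metric. This metric need not be related to $g$.
\end{dfn}

\begin{thm}
\label{thmfol}
Let $\cF$ be a foliation of codimension $c$ on a compact manifold $X$.
\begin{itemize}
\item[{\bf(a)}] {\rm(Reeb stability \cite[Ch.~2]{MoMr}.)} A compact leaf $L$ with $H_L$ finite has a saturated neighbourhood isomorphic to $(\tilde L\times D^c)/H_L$, where $H_L$ acts linearly and effectively on the open disc $D^c$. If all leaves are of this kind, the leaf space is a compact orbifold.
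\item[{\bf(b)}] {\rm(Edwards--Millett--Sullivan \cite{EMS}, Epstein \cite{Eps}.)} Suppose $T\cF$ is oriented, all leaves are compact, and some closed form on $X$ is positive on $T\cF$. Then every $H_L$ is finite.
\item[{\bf(c)}] {\rm(Ghys \cite{Ghy}.)} Suppose $X$ is simply-connected and $\cF$ is Riemannian. Then there are foliations $\cF'$ with all leaves compact and with $T\cF'$ arbitrarily close to $T\cF$.
\end{itemize}
\end{thm}

\begin{ex}
\label{exK3}
Let $S_1,S_2$ be hyperk\"ahler K3 surfaces. Then \eqref{eqPhi} makes $S_1\times S_2$ into a $\Spin(7)$-manifold, and the slices $\{s\}\times S_2$ form a Cayley foliation. Now suppose each $S_i$ has an involution acting on its three K\"ahler forms with signs $(+,-,-)$, which has fixed curves on $S_1$ and is free on $S_2$. The quotient $(S_1\times S_2)/\Z_2$ is a $\Spin(7)$-manifold with a Cayley foliation. The generic leaf is $S_2$, and over the fixed curves the leaves are Enriques surfaces with $H_L=\Z_2$.
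\end{ex}

\subsection{Families of spin 4-manifolds}
\label{s13}

\begin{dfn}
\label{deffam}
Let $F$ be a compact, simply-connected, oriented, spin 4-manifold. A \emph{family with fibre $F$} is a smooth fibre bundle $\pi:X\to B$ over a compact manifold $B$, with fibre $F$ and with oriented vertical tangent bundle $V\to X$. As $H^1(F,\Z_2)=0$, the Serre spectral sequence gives an exact sequence
\[
0\longrightarrow H^2(B,\Z_2)\longrightarrow H^2(X,\Z_2)\longrightarrow H^2(F,\Z_2).
\]
Hence $w_2(V)=\pi^*(w)$ for a unique $w\in H^2(B,\Z_2)$. We call $w$ the \emph{spin obstruction} of the family.
\end{dfn}

Rokhlin's theorem gives $\sigma(F)=-16m$ with $m\in\Z$. If $m>0$, Furuta \cite{Fur} proved that $b_+(F)\ge 2m+1$, by applying $\Pin(2)$-equivariant K-theory to a finite-dimensional approximation of the Seiberg--Witten equations; see also Bryan \cite{Bry}. Such approximations were developed by Bauer and Furuta \cite{BaFu}, and for families by Szymik \cite{Szy} and Baraglia and Konno \cite{BaKo}. Baraglia \cite{Bar2} extended Furuta's argument to families with $w=0$.

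When $w\ne0$ there is no global action of $\Pin(2)$. Lin, Majewski and Rzemieniecki \cite[\S 5]{LMR} deal with this by twisting the spin structure by a line bundle on $B$, which gives an action of a bundle of groups. They prove the following, the case $n=1$ being deduced from Baraglia and Konno \cite{BaKo}; see also Kronheimer and Mrowka \cite{KrMr}.

\begin{thm}[{\cite[Th.~B]{LMR}}]
\label{thmLMR}
In Definition \ref{deffam}, let $B$ be a simply-connected $4$-manifold and let $F$ be homeomorphic to $E(2n)$, where $n=1$ or $2$. Then $w^n=0$.
\end{thm}

\subsection{The main results}
\label{s14}

We begin with the result on families, which is proved in \S\ref{s2}.

\begin{thm}
\label{thmA}
Let $\pi:X\to B$ be a family as in Definition \ref{deffam}, with $\sigma(F)=-16m<0$ and spin obstruction $w$. Suppose that $H^*(B,\Z)$ is torsion-free, and that $\pi_1(B)$ acts trivially on $H^2(F,\Z)$. Then for every positive integer $k$ with $2k\ge b_+(F)$ we have $k>m$ and
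\begin{equation}
\binom{k-1}{m-1}\,w^{k-m}=0\qquad\text{in }H^{2k-2m}(B,\Z_2).
\label{eqmain}
\end{equation}
\end{thm}

The statement $k>m$ is Furuta's inequality. It appears in degree zero of a Chern character, and \eqref{eqmain} appears in degree $2k-2m$.

\begin{cor}
\label{corA}
In Theorem \ref{thmA} we have $w^{b_+(F)}=0$, whatever the dimension of $B$. If $F$ is homeomorphic to $E(2n)$ and $n$ is a power of $2$, then $w^n=0$.
\end{cor}

\begin{proof}
For the first part take $k$ to be the least power of 2 with $2k\ge b_+(F)$. Then $\binom{k-1}{m-1}$ is odd, and $k<b_+(F)$ since $b_+(F)\ge3$. For the second, $m=n$ and $b_+(F)=4n-1$. Take $k=2n$, and note that $\binom{2n-1}{n-1}$ is odd.
\end{proof}

\begin{rem}
{\bf(a)} Corollary \ref{corA} contains Theorem \ref{thmLMR}, which we do not use. We take from \cite{LMR} the idea of twisting by a line bundle. We then pass to its circle bundle, where a fixed compact group acts, and use spin Thom classes. This avoids the desuspension and spectral sequence arguments of \cite{LMR}.

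\smallskip\noindent{\bf(b)} The condition $\sigma(F)\ne0$ is needed. If $L\to\mathbb{CP}^N$ is the tautological line bundle, the sphere bundle of $L\oplus\R^3$ has fibre $S^4$ and $w^N\ne0$.
\end{rem}

The next theorem is proved in \S\ref{s3}. It assumes no relation between $\pi$ and $\Phi$. Connectedness of the fibres is no restriction, as we can always replace $B$ by its universal cover.

\begin{thm}
\label{thmB}
Let $(X,\Phi,g)$ be a compact, simply-connected $\Spin(7)$-manifold with holonomy $\Spin(7)$, and $\pi:X\to B$ a submersion with connected fibre $F$ and $0<\dim B<8$. Then:
\begin{itemize}
\item[{\bf(a)}] $B$ and $F$ are simply-connected $4$-manifolds. They can be oriented, compatibly with $X$, so that $B$ is negative definite and $\sigma(F)=-16m<0$, and then
\begin{equation}
\bigl(b_2(B)+2\bigr)\bigl(16m-1-b_+(F)\bigr)=48m+24.
\label{eqdio}
\end{equation}
\item[{\bf(b)}] $2\chi(F)\ne3\vert\sigma(F)\vert$.
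\item[{\bf(c)}] $b_3(X)=0$ and $b_2(X)\ge34$.
\item[{\bf(d)}] Every fibre of $\pi$, with either orientation, has both a Cayley tangent plane and an anti-Cayley tangent plane.
\end{itemize}
\end{thm}

Compact manifolds with holonomy $\Spin(7)$ are automatically simply-connected \cite[\S 10.6]{Joy}. Thus those with $b_3\ne0$ or $b_2\le33$ are not smooth fibre bundles in any nontrivial way. Our last theorem is proved in \S\ref{s4}.

\begin{thm}
\label{thmC}
Let $(X,\Phi,g)$ be a compact $\Spin(7)$-manifold with finite fundamental group. Consider the following conditions on a foliation $\cF$ of $X$:
\begin{itemize}
\item[{\rm(i)}] Every leaf of $\cF$ is compact.
\item[{\rm(ii)}] Some leaf of $\cF$ is compact with finite fundamental group.
\item[{\rm(iii)}] $\cF$ is Riemannian.
\end{itemize}

\noindent{\bf(a)} If $\Hol(g)=\Spin(7)$ then no positive foliation of $X$, and in particular no Cayley foliation, satisfies any of {\rm(i)--(iii)}.

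\smallskip\noindent{\bf(b)} Suppose $X$ has a Cayley foliation $\cF$ satisfying {\rm(i)} or {\rm(ii)}. Then the universal cover of $X$ is a Riemannian product $S_1\times S_2$ of K3 surfaces, and $\cF$ lifts to the foliation by the slices $\{s\}\times S_2$.
\end{thm}

\begin{rem}
We leave two questions open. Equation \eqref{eqdio} has infinitely many solutions consistent with Theorem \ref{thmA}, and we do not know whether some manifold with holonomy $\Spin(7)$, $b_3=0$ and $b_2\ge34$ is a fibre bundle. Also, we prove nothing about Cayley foliations satisfying none of (i)--(iii).
\end{rem}

\section{Proof of Theorem \ref{thmA}}
\label{s2}

Fix $\pi:X\to B$, $F$, $m$, $w$ and $k$ as in the theorem, and choose a metric on $V$. The proof has four steps, which occupy \S\ref{s21}--\S\ref{s24}.

\smallskip\noindent{\bf Step 1.} We pull the family back to a circle bundle $P\to B$ over which it is spin. A circle $T$ acts on $P$ and on the spin structure.

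\smallskip\noindent{\bf Step 2.} The Seiberg--Witten equations give a map between finite rank vector bundles on $P$ which is equivariant under $G=\Pin(2)\times T$.

\smallskip\noindent{\bf Step 3.} Comparing Thom classes in $K_G(P)$ gives a divisibility relation in $K_T(P)$.

\smallskip\noindent{\bf Step 4.} We push this relation down to $K(B)$ and take its Chern character.

\subsection{Step 1: Making the family spin}
\label{s21}

As $H^3(B,\Z)$ is torsion-free, $w$ has an integral lift. Let $P\to B$ be the principal $\U(1)$-bundle with this Chern class. Then $V$ has a $\Spin^c$-structure $Q\to X$ with $Q/\Spin(4)=X\times_BP$. Viewed as a principal $\Spin(4)$-bundle over $X\times_BP$, it is a spin structure on the vertical tangent bundle of the family $X\times_BP\to P$.

Let $T\cong\U(1)$ be the central circle in $\Spin^c(4)$. It acts on $Q$ commuting with $\Spin(4)$, it acts trivially on $X$, and $t\in T$ acts on $P$ by $p\mapsto p\,t^2$. So $T$ acts on the vertical spinor bundles $S^\pm\to X\times_BP$, preserving their quaternionic structures. The element $-1\in T$ acts trivially on $P$, and as $-1$ on $S^\pm$.

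Call a $T$-equivariant vector bundle on $P$ \emph{even} or \emph{odd} if $-1\in T$ acts on it as $+1$ or $-1$. This makes $K_T(P)$ into a $\Z_2$-graded ring. Its even part is $K(B)$, since $T/\{\pm1\}$ acts freely on $P$ with quotient $B$.

Let $\lambda\in K_T(P)$ be the class of $P\times\C$, with $T$ acting on $\C$ with weight 1. It is an odd unit. Its square is the line bundle on $B$ associated to $P$, or the dual of this, so $a:=c_1(\lambda^2)\in H^2(B,\Z)$ reduces to $w$. As $T$ has finite stabilizers on $P$, the equivariant Chern character is a ring morphism
\[
\ch:K_T(P)\longrightarrow H^*_T(P,\Q)=H^*(B,\Q).
\]
It extends the usual Chern character on $K(B)$, and $\ch\lambda=e^{a/2}$.

\subsection{Step 2: Finite-dimensional approximation}
\label{s22}

Write $\Pin(2)=S^1\cup jS^1\subset\Sp(1)$ and $G=\Pin(2)\times T$, where $\Pin(2)$ acts trivially on $P$. Let $\tilde\R$ be the sign representation of $\Pin(2)/S^1$, and $\theta=\tilde\R\otimes\C$. A $T$-equivariant quaternionic vector bundle on $P$ is a real $G$-bundle, with $\Pin(2)$ acting through the quaternionic structure.

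\begin{prop}
\label{propapprox}
There exist odd $T$-equivariant quaternionic vector bundles $E_0,E_1\to P$ of quaternionic ranks $n+m$ and $n>0$, a complex $G$-vector bundle $U\to P$, and a continuous $G$-map over $P$
\[
f:D(E_0\oplus U)\longrightarrow E_1\oplus U\oplus\theta^{\oplus k},
\]
where $D(\cdots)$ is the closed disc bundle of a $G$-invariant norm, such that $f$ has no zeros on the boundary, and $f\vert_{D(U)}$ is the inclusion into the summand $U$.
\end{prop}

\begin{proof}
We follow Bauer and Furuta \cite[\S 2--\S 3]{BaFu}, keeping track of $T$. Fix $l>4$. For $p\in P$ let $F_p$ be the corresponding spin Riemannian 4-manifold, and put
\begin{align*}
\cA_p&=L^2_l(S^+)\oplus\bigl\{\alpha\in L^2_l(iT^*F_p):\rd^*\alpha=0\bigr\},\\
\cC_p&=L^2_{l-1}(S^-)\oplus L^2_{l-1}(i\Lambda^2_+T^*F_p).
\end{align*}
These are the fibres of $G$-equivariant Hilbert bundles $\cA,\cC\to P$, where $\Pin(2)$ acts on forms through $\tilde\R$. The monopole map $\mu=\ell+c:\cA\to\cC$ is given by
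\[
\ell(\phi,\alpha)=(D\phi,\rd^+\alpha),\qquad c(\phi,\alpha)=\bigl(\alpha\cdot\phi,-(\phi\phi^*)_0\bigr),
\]
with $D$ the spin Dirac operator. It is $\Pin(2)$-equivariant, and it is $T$-equivariant because $T$ acts by isomorphisms of spin Riemannian manifolds. The map $\ell$ is fibrewise Fredholm, and $c$ sends bounded disc bundles to relatively compact subsets of $\cC$. Preimages under $\mu$ of bounded sets are bounded \cite[Prop.~3.1]{BaFu}, uniformly in compact families \cite{BaKo}. Choose $R$ so that $\Vert\mu\Vert\ge1$ on the sphere bundle of radius $R$ in $\cA$.

We claim that $\cC$ is equivariantly trivial. The isometry group of an infinite-dimensional separable Hilbert space is contractible in the strong topology, by Dixmier and Douady \cite{DiDo}, whose proof applies over $\R$, $\C$ and $\HH$. The bundle of 2-forms is pulled back from $B$, so it is trivial. For the spinors, let $H$ be the right quaternionic Hilbert space of square-summable sequences, with $T\subset\HH$ acting by left multiplication. The quaternionic isometries $H\to L^2_{l-1}(S^-\vert_{F_p})$ form a $T$-equivariant fibre bundle over $P$. Since $-1\in T$ acts as $-1$ on both source and target, it acts trivially on this bundle, which therefore descends to $B$. Its fibres are contractible, so it has a section. This proves the claim.

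Hence $\cC$ has an increasing sequence of $G$-subbundles $\cC_n\cong P\times(\HH^n\oplus\tilde\R^n)$ whose orthogonal projections $\pr_n$ converge to the identity uniformly on compact sets. For $n$ large, $\cC_n$ is transverse to $\ell$ over every point of $P$, and $\Vert c-\pr_nc\Vert<1$ on the disc bundle of radius $R$. Split into spinors and forms:
\[
\ell^{-1}(\cC_n)=E_0\oplus U_0,\qquad \cC_n=E_1\oplus U_1.
\]
Then $f_0=\ell+\pr_nc$ maps the disc bundle of radius $R$ in $E_0\oplus U_0$ to $E_1\oplus U_1$. It has no zeros on the boundary, as $\Vert f_0-\mu\Vert<1$ there. The bundles $E_0,E_1$ are odd, and their quaternionic ranks differ by $m$, since $D$ has complex index $-\sigma(F)/8=2m$.

We have $f_0\vert_{U_0}=\rd^+$, because $c(0,\alpha)=0$. This is injective as $b_1(F)=0$, and it gives a splitting $U_1\cong U_0\oplus H^+$, where $H^+$ is the bundle of harmonic self-dual forms. As the monodromy is trivial, $H^+$ is pulled back from a maximal positive subbundle of $B\times H^2(F,\R)$. The space of maximal positive subspaces is contractible, so $H^+\cong P\times\tilde\R^{b_+(F)}$.

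Let $f$ be the product of $f_0$ with the identity of a second copy of $U_0$, followed by an inclusion $\tilde\R^{b_+(F)}\subseteq\tilde\R^{2k}=\theta^{\oplus k}$. The proposition holds with $U=U_0\oplus U_0=U_0\otimes\C$.
\end{proof}

\subsection{Step 3: A relation in equivariant K-theory}
\label{s23}

The ring $R(\Pin(2))$ has a $\Z$-basis $1,\theta,h_1,h_2,\ldots$, which restrict to $1,1,z+z^{-1},z^2+z^{-2},\ldots$ in $R(S^1)=\Z[z^{\pm1}]$. Put $h=h_1$. Then
\begin{equation}
h(1-\theta)=0,\qquad (1-\theta)^k=2^{k-1}(1-\theta).
\label{eqRPin}
\end{equation}
As $\Pin(2)$ acts trivially on $P$, we have $K_G(P)=K_T(P)\otimes R(\Pin(2))$, and similarly $K_{S^1\times T}(P)=K_T(P)[z^{\pm1}]$; see Segal \cite{Seg}. From the basis above, the kernel of restriction from the first ring to the second is $K_T(P)\cdot(1-\theta)$.

Let $E\to P$ be a $T$-equivariant quaternionic bundle of rank $r$. It need not have a $G$-invariant complex structure. However, it is associated to a $T$-equivariant principal $\Sp(r)$-bundle, and the action $\Sp(r)\times\Sp(1)\to\SO(4r)$ on $\HH^r$ lifts to $\Spin(4r)$, because its source is simply-connected. So $E$ has a $G$-equivariant spin structure, and hence a Thom isomorphism in $K_G$ \cite[\S 6]{Ati}.

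The corresponding Euler class $e(E)$ is the difference of the half-spin representations. Let $z_1,\ldots,z_r$ and $z$ be the standard characters of the maximal tori of $\Sp(r)$ and $\Sp(1)$. Then $\HH^r$ is a sum of real 2-planes with characters $z_iz$ and $z_iz^{-1}$, and
\[
\bigl((z_iz)^{1/2}-(z_iz)^{-1/2}\bigr)\bigl((z_iz^{-1})^{1/2}-(z_iz^{-1})^{-1/2}\bigr)=z_i+z_i^{-1}-z-z^{-1}.
\]
Thus, for one choice of orientation,
\begin{equation}
e(E)=\prod_{i=1}^r(z_i+z_i^{-1}-h)=\sum_{j=0}^r\epsilon_j(E)(-h)^{r-j}.
\label{eqeuler}
\end{equation}
Here $\epsilon_j(E)\in K_T(P)$ is associated to the virtual representation of $\Sp(r)$ whose character is the $j^{\rm th}$ elementary symmetric function of the $z_i+z_i^{-1}$. If $E$ is odd then $-1\in T$ acts on its frames as $-1\in\Sp(r)$, so $\epsilon_j(E)$ has parity $j$.

\begin{prop}
\label{proprel}
There exists $\beta\in K_T(P)$ with
\begin{equation}
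\beta\cdot\epsilon_{n+m}(E_0)=2^{k-1}\epsilon_n(E_1).
\label{eqrel}
\end{equation}
\end{prop}

\begin{proof}
Write $\tau(\cdots)$ for Thom classes in $K_G$. By the Thom isomorphism there is $\nu\in K_G(P)$ with
\[
f^*\tau(E_1\oplus U\oplus\theta^{\oplus k})=\nu\cdot\tau(E_0\oplus U).
\]
Restrict to $D(U)$, on which $f$ is the inclusion. The two sides become $e(E_1)(1-\theta)^k\tau(U)$ and $\nu\,e(E_0)\tau(U)$. Therefore
\begin{equation}
\nu\cdot e(E_0)=e(E_1)(1-\theta)^k\qquad\text{in }K_G(P).
\label{eqnu}
\end{equation}
The right hand side restricts to zero on $S^1\times T$, as $k\ge1$. By \eqref{eqeuler}, $e(E_0)$ restricts to a Laurent polynomial in $z$ with leading coefficient $\pm1$, which is not a zero divisor. So $\nu$ restricts to zero, and $\nu=\beta(1-\theta)$ for some $\beta\in K_T(P)$. By \eqref{eqRPin} and \eqref{eqeuler}, equation \eqref{eqnu} now reads
\[
\beta\,\epsilon_{n+m}(E_0)(1-\theta)=2^{k-1}\epsilon_n(E_1)(1-\theta).
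\]
Comparing coefficients of the basis element $1\in R(\Pin(2))$ gives \eqref{eqrel}.
\end{proof}

\subsection{Step 4: The Chern character}
\label{s24}

For $E$ odd of rank $r$ as above, put $t_i=\lambda(z_i+z_i^{-1})-2$, and
\[
p_E(s)=\prod_{i=1}^r(1+st_i).
\]
The coefficients of $p_E(s)$ are integer linear combinations of the even classes $\lambda^j\epsilon_j(E)$, so $p_E(s)\in K(B)[s]$. In $K(B)\otimes\Q$ we have
\begin{equation}
\lambda^r\epsilon_r(E)=\prod_{i=1}^r(2+t_i)=2^rp_E(\tfrac12).
\label{eqhalf}
\end{equation}
If $\pm x_i$ are the equivariant Chern roots of $E$, then formally
\[
\ch t_i=2e^{a/2}\cosh x_i-2=a+(\text{terms of degree}\ge4).
\]
So the Chern character of the coefficient of $s^j$ in $p_E(s)$ equals the coefficient of $s^j$ in $(1+sa)^r$, plus terms of degree $>2j$. Define $\eta_j\in K(B)$ by the power series identity
\[
p_{E_1}(s)\,p_{E_0}(s)^{-1}=\sum_{j\ge0}\eta_js^j,
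\]
which makes sense as $p_{E_0}(0)=1$. Comparing with $(1+sa)^{-m}$ gives
\begin{equation}
\ch\eta_j=(-1)^j\binom{m+j-1}{m-1}a^j+(\text{terms of degree}>2j).
\label{eqeta}
\end{equation}

Let $\gamma\in K(B)$ be the even part of $\lambda^{-m}\beta$. Multiplying \eqref{eqrel} by $\lambda^n$ and taking even parts yields $\gamma\cdot\lambda^{n+m}\epsilon_{n+m}(E_0)=2^{k-1}\lambda^n\epsilon_n(E_1)$. Hence by \eqref{eqhalf},
\begin{equation}
\ch\gamma=\sum_{j\ge0}2^{k-m-1-j}\ch\eta_j,
\label{eqgamma}
\end{equation}
where the sum is finite by \eqref{eqeta}.

In degree zero, \eqref{eqgamma} says that $2^{k-m-1}$ is an integer, so $k>m$. The terms with $j<k-m$ have integer coefficients, and we may define
\[
\xi=\gamma-\sum_{j<k-m}2^{k-m-1-j}\eta_j\in K(B).
\]
By \eqref{eqeta} and \eqref{eqgamma},
\[
\ch\xi=\pm\frac12\binom{k-1}{m-1}a^{k-m}+(\text{terms of degree}>2k-2m).
\]
On a finite complex with torsion-free cohomology, if the Chern character of a K-theory class vanishes below some degree, then its component in that degree is integral, by Atiyah and Hirzebruch \cite[\S 2.5]{AtHi}. So $\binom{k-1}{m-1}a^{k-m}$ is divisible by 2 in $H^*(B,\Z)$. Reducing mod 2 proves \eqref{eqmain}, and Theorem \ref{thmA}.

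\section{Proof of Theorem \ref{thmB}}
\label{s3}

We first prove two lemmas, which are used again in \S\ref{s4}. The counting argument in \S\ref{s32} extends the one given for Cayley fibres in \cite[\S 3]{LMR}.

\subsection{Two lemmas}
\label{s31}

\begin{lem}
\label{lemsc}
Let $X$ be a compact, simply-connected $8$-manifold, and $\pi:X\to B$ a fibre bundle over a $4$-manifold with connected fibre $F$. Then $B$ is simply-connected. Let $u$ generate $H^4(B,\R)$. If $\pi^*u\ne0$, then $\pi^*$ is injective on $H^2(B,\R)$, and $F$ is simply-connected, and the Serre spectral sequence of $\pi$ degenerates at $E_2$.
\end{lem}

\begin{proof}
The homotopy exact sequence shows that $\pi_1(B)=1$, and that $\pi_1(F)$ is a quotient of $\pi_2(B)$, and so abelian. If $0\ne\beta\in H^2(B,\R)$ then $\beta\beta'=u$ for some $\beta'$, so $\pi^*\beta\ne0$. The exact sequence
\[
0=H^1(X,\R)\longrightarrow H^1(F,\R)\longrightarrow H^2(B,\R)\overset{\pi^*}{\longrightarrow}H^2(X,\R)
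\]
now gives $b_1(F)=0$. Hence $\pi_1(F)$ is finite and $\chi(F)=2+b_2(F)>0$.

The universal covers $\hat F$ of the pointed fibres $(\pi^{-1}(\pi(x)),x)$ form a fibre bundle over $X$, whose monodromy around a loop in $F$ is the corresponding deck transformation. As $X$ is simply-connected, every deck transformation acts trivially on $H^*(\hat F,\R)$. Its Lefschetz number is then $\chi(\hat F)>0$, so it has a fixed point, and is the identity. Thus $\pi_1(F)=1$. The spectral sequence degenerates because $B$ and $F$ have no odd cohomology.
\end{proof}

The next lemma is well known when $F$ is Cayley; see for instance \cite[\S 3]{LMR}.

\begin{lem}
\label{lemcay}
Let $F$ be a compact, oriented $4$-submanifold of a $\Spin(7)$-manifold $(X,\Phi,g)$, with trivial normal bundle $N$. If $F$ has no anti-Cayley tangent plane, then $2\chi(F)+3\sigma(F)=0$.
\end{lem}

\begin{proof}
We use the description of $\Phi$ by spinors \cite[\S IV.10]{LaMi}. For an oriented 4-plane $\Pi\subset T_xX$, Clifford multiplication by $\vol_\Pi$ gives a symmetric involution $I_\Pi$ of the real positive spinors at $x$. With the appropriate sign convention for $I_\Pi$, each unit positive spinor $\psi$ defines a 4-form $\Phi_\psi$ in the $\SO(8)$-orbit of $\Phi_0$ by $\Phi_\psi(\Pi)=\langle I_\Pi\psi,\psi\rangle$, and $\Phi=\Phi_\psi$ for a unit spinor field $\psi$ on $X$.

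The spinor $\psi+I_\Pi\psi$ vanishes only if $\Pi$ is anti-Cayley. So along $F$ we may normalize $\psi+I_{TF}\psi$ to a unit spinor $\psi'$. As $I_{TF}\psi'=\psi'$, the tangent planes of $F$ are Cayley for the form $\Phi_{\psi'}$ on $TX\vert_F$. By \eqref{eqPhi} and transitivity on Cayley planes, the component of $\Phi_{\psi'}$ in $\Lambda^2T^*F\otimes\Lambda^2N^*$ gives an isomorphism $\Lambda^2_+TF\cong\Lambda^2_+N^*$. Thus $\Lambda^2_+TF$ is trivial, and $0=\int_Fp_1(\Lambda^2_+TF)=2\chi(F)+3\sigma(F)$.
\end{proof}

\subsection{Proof of part (a)}
\label{s32}

Let $\pi:X\to B$ be as in Theorem \ref{thmB}. It is a fibre bundle as $X$ is compact, and $B$ is simply-connected. Write $V$ for the vertical tangent bundle, and orient $B$ and $F$ compatibly with $X$. We have $\chi(X)=\chi(B)\chi(F)$. By Chern, Hirzebruch and Serre \cite{CHS} we also have $\sigma(X)=\sigma(B)\sigma(F)$, where the signature is zero in dimensions not divisible by 4. So \eqref{eqAhat} becomes
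\begin{equation}
48=3\sigma(B)\sigma(F)-\chi(B)\chi(F).
\label{eq48}
\end{equation}

Suppose $\dim B\ne4$. Then $\chi(X)=\chi(B)\chi(F)=-48$, so $\dim B$ is 2 or 6.

If $\dim B=2$, the class $\pi^*e(TB)\in H^2(X,\R)$ has square zero, so it vanishes by \eqref{eqneg}. Then $\chi(X)=\int_Xe(V)\,\pi^*e(TB)=0$, a contradiction.

If $\dim B=6$, then $F$ is an oriented surface with abelian fundamental group and $\chi(F)\ne0$, so $F\cong S^2$. By Smale \cite{Sma} the structure group reduces to $\SO(3)$, so $X$ bounds an oriented 3-disc bundle. Its Pontryagin numbers vanish, contradicting $\hat A(X)=1$.

Hence $\dim B=4$. Let $u\in H^4(B,\R)$ have integral 1. Then $\int_Xe(V)\,\pi^*u=\chi(F)$ and $\int_Xp_1(V)\,\pi^*u=3\sigma(F)$. These are not both zero by \eqref{eq48}, so $\pi^*u\ne0$, and Lemma \ref{lemsc} applies. For $0\ne\beta\in H^2(B,\R)$, equation \eqref{eqneg} gives
\[
\int_F\Phi\cdot\int_B\beta^2=\int_X\pi^*\beta\wedge\pi^*\beta\wedge\Phi<0.
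\]
So $B$ is definite. Reversing the orientations of both $B$ and $F$ if necessary, we may take it to be negative definite.

Now $F$ is spin, as it has trivial normal bundle in the spin manifold $X$. Write $\sigma(F)=-16m$, $q=b_+(F)$ and $b=b_2(B)$. Then $\chi(F)=2+2q+16m$, and \eqref{eq48} reads
\[
48=48mb-(b+2)(2+2q+16m).
\]
As $\chi(F)>0$ this forces $m>0$. Rearranging gives $(b+2)(16m-1-q)=48m+24$, which is \eqref{eqdio}.

\subsection{Proof of parts (b)--(d)}
\label{s33}

We have $2\chi(F)-3\vert\sigma(F)\vert=4(q+1-4m)$. Suppose this is zero. Then $q=4m-1$, and \eqref{eqdio} reduces to $m(b-2)=2$. This leaves the two cases found in \cite{LMR}:
\[
(m,q,b)=(1,3,4)\qquad\text{or}\qquad(m,q,b)=(2,7,3).
\]
As $TX\cong V\oplus\pi^*TB$ is spin, the spin obstruction of $\pi$ is $w=w_2(B)$. Theorem \ref{thmA} applies, since $B$ is a simply-connected 4-manifold.

In the first case take $k=2$, giving $w_2(B)=0$. Then the intersection form of $B$ is even, so its signature is divisible by 8, but $\sigma(B)=-4$. In the second case take $k=4$, giving $3w_2(B)^2=0$. But $\int_Bw_2(B)^2\equiv\sigma(B)=-3\pmod 2$. Both cases are impossible, which proves (b).

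By Lemma \ref{lemsc} we have $b_3(X)=0$ and $b_2(X)=b+2q+16m$. Equation \eqref{eqdio} implies $b+2>3$. So if $m\ge2$ then $b_2(X)\ge2+32$. If $m=1$ then $(b+2)(15-q)=72$, and $q\ne3$ by (b). Thus $15-q$ is a divisor of 72 which is at most 15 and is not 12. Hence $q\ge6$ and $b\ge6$, and $b_2(X)\ge6+12+16$. This proves (c).

By (b), $2\chi(F)+3\sigma(F)\ne0$ for both orientations of $F$. So by Lemma \ref{lemcay} each fibre has an anti-Cayley tangent plane for each of its orientations. Reversing orientation exchanges Cayley and anti-Cayley planes, and (d) follows.

\section{Proof of Theorem \ref{thmC}}
\label{s4}

All the hypotheses pass to finite covers, so we assume that $X$ is simply-connected. There are three steps.

\smallskip\noindent{\bf Step 1.} If a positive foliation $\cF$ satisfies (i) or (ii), then every leaf $L$ is compact with $H_L$ finite.

\smallskip\noindent{\bf Step 2.} In this case every $H_L$ is trivial, so $\cF$ is given by a fibre bundle. With Theorem \ref{thmB}, this proves (a).

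\smallskip\noindent{\bf Step 3.} We prove (b) by examining the other three holonomy groups.

\subsection{Step 1: The leaves are compact with finite holonomy}
\label{s41}

In case (i) this is Theorem \ref{thmfol}(b). In case (ii) we use a bounded volume argument, of the kind used by Pereira \cite{Per} for holomorphic foliations of K\"ahler manifolds.

Let $Y\subseteq X$ be the union of the compact leaves with finite fundamental group. It is nonempty, and open by Theorem \ref{thmfol}(a). Let $Y_0$ be a connected component of $Y$. By the local model and Stokes' theorem, $\vert H_L\vert\int_L\Phi$ is the same for all leaves $L\subseteq Y_0$. As $\Phi(T_x\cF)$ has a positive lower bound, these leaves have bounded volume. Leafwise balls of a fixed small radius have volume bounded below, since $X$ is compact. So the leaves in $Y_0$ have intrinsic diameter at most some constant $d$.

Let $x_i\in Y_0$ converge to $x\in X$, and let $L_i,L$ be the leaves through $x_i,x$. Suppose $y_i\in L_i$ converge to $y$. Join $x_i$ to $y_i$ by a path of length $\le d$ in $L_i$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a path of length $\le d$ from $x$ to $y$, and using foliation charts we see that this path lies in $L$.

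Every point of $L$ is such a limit $y$, as paths in $L$ lift to nearby leaves. Hence $L$ has diameter $\le d$, and as it is complete, it is compact. The same argument, applied to subsequences, shows that for large $i$ the leaf $L_i$ lies in a thin tubular neighbourhood of $L$ whose fibres are transverse to $\cF$. The projection $L_i\to L$ is then a finite covering, so $\pi_1(L)$ is finite and $x\in Y$. Thus $Y_0$ is open and closed in $X$, and $Y_0=X$.

\subsection{Step 2: There are no multiple leaves, and proof of (a)}
\label{s42}

By Step 1 and Theorem \ref{thmfol}(a), the leaf space $B$ is a compact 4-orbifold. It is oriented as $X$ and $T\cF$ are. Write $\pi:X\to B$ for the projection.

The holonomy covers of the pointed leaves $(L,x)$ form a fibre bundle over $X$. In the local model it is the projection
\[
(\tilde L\times\tilde L\times D^4)/H_L\longrightarrow(\tilde L\times D^4)/H_L,
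\]
and its monodromy around a loop in $L$ is the corresponding element of $H_L$. As $X$ is simply-connected, it follows that
\begin{equation}
H_L\text{ acts trivially on }H^*(\tilde L,\R)\text{ for every leaf }L.
\label{eqtriv}
\end{equation}

Therefore the sheaf $R^1\pi_*\R$ is constant on $D^4/H_L$, with stalk $H^1(\tilde L,\R)$, and so it is locally constant on $B$. Its pullback to $X$ is constant, and $\pi$ is a quotient map with connected fibres, so $R^1\pi_*\R$ is constant. The Leray spectral sequence gives an exact sequence
\[
0=H^1(X,\R)\longrightarrow H^1(\tilde L,\R)\longrightarrow H^2(B,\R)\overset{\pi^*}{\longrightarrow}H^2(X,\R).
\]
If $u\in H^4(B,\R)$ is the class of an orbifold volume form, then $\int_X\pi^*u\wedge\Phi>0$ since $\cF$ is positive. So $\pi^*u\ne0$. Compact oriented orbifolds satisfy Poincar\'e duality over $\R$, so $\pi^*$ is injective on $H^2(B,\R)$, as in Lemma \ref{lemsc}. Hence $b_1(\tilde L)=0$, and $\chi(\tilde L)>0$.

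By \eqref{eqtriv}, each element of $H_L$ has Lefschetz number $\chi(\tilde L)\ne0$ on $\tilde L$. But $H_L$ acts freely, so $H_L=1$. Thus $B$ is a manifold, and $\pi$ is a smooth fibre bundle whose fibres are the leaves of $\cF$.

Now let $\Hol(g)=\Spin(7)$. By Theorem \ref{thmB}(d), each fibre has an anti-Cayley tangent plane, contradicting positivity. So no positive foliation satisfies (i) or (ii). If a positive foliation satisfied (iii), then by Theorem \ref{thmfol}(c) there would be a nearby foliation with compact leaves. It would also be positive, as this is an open condition on the tangent planes, and we have just excluded this. This proves Theorem \ref{thmC}(a).

\subsection{Step 3: Proof of (b)}
\label{s43}

Let $\cF$ be a Cayley foliation satisfying (i) or (ii). By Step 2 its leaves are the fibres of a bundle $\pi:X\to B$ with $\pi^*u\ne0$, so Lemma \ref{lemsc} applies. Orient the fibre $F$ by $\Phi$, orient $B$ compatibly, and scale $u$ so that $\pi^*u$ is Poincar\'e dual to $[F]$.

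The fibre is simply-connected and spin, and $2\chi(F)+3\sigma(F)=0$ by Lemma \ref{lemcay}. So for some $m\ge1$ we have
\begin{equation}
\sigma(F)=-16m,\qquad\chi(F)=24m,\qquad b_+(F)=4m-1\ge3.
\label{eqF}
\end{equation}
Equation \eqref{eqAhat} and multiplicativity of $\chi$ and $\sigma$ give
\[
2\hat A(X)=m\bigl(b_-(B)-3b_+(B)-2\bigr).
\]
As $\hat A(X)>0$ we have $b_2(B)\ge3$. Thus $W=\pi^*H^2(B,\R)\subseteq H^2(X,\R)$ satisfies
\begin{equation}
\dim W\ge3,\qquad W\cdot W=\R\,\pi^*u\subseteq H^4(X,\R).
\label{eqW}
\end{equation}
By Theorem \ref{thmJoyce} and part (a), there are three cases.

\smallskip\noindent\emph{Case 1: $\Hol(g)=\SU(4)$.} Then $X$ is K\"ahler with $h^{2,0}(X)=0$, and $\Phi=\frac12\omega^2+\operatorname{Re}\Theta$, for $\omega$ the K\"ahler form and $\Theta$ a holomorphic volume form \cite[Ch.~10]{Joy}. All classes in $W$ have type $(1,1)$, so $\pi^*u$ has type $(2,2)$ by \eqref{eqW}. Hence $\int_F\operatorname{Re}\Theta=0$, and $\vol(F)=\int_F\frac12\omega^2$. By Wirtinger's inequality, $F$ is a complex surface in $X$, with its complex orientation.

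The restriction $H^2(X,\R)\to H^2(F,\R)$ is surjective by Lemma \ref{lemsc}. So every class in $H^2(F,\R)$ has type $(1,1)$, and $b_+(F)=1$ by the Hodge index theorem. This contradicts \eqref{eqF}.

\smallskip\noindent\emph{Case 2: $\Hol(g)=\Sp(2)$.} For a compact manifold with holonomy $\Sp(2)$ the cup product $\operatorname{Sym}^2H^2(X,\R)\to H^4(X,\R)$ is injective, by Verbitsky \cite{Ver}. This contradicts \eqref{eqW}.

\smallskip\noindent\emph{Case 3: $\Hol(g)=\SU(2)\times\SU(2)$.} By the de Rham decomposition theorem, $X$ is a Riemannian product $S_1\times S_2$ of K3 surfaces. Write $\beta\in W$ as $\beta_1+\beta_2$ with $\beta_i\in H^2(S_i,\R)$. The component of $\beta^2$ in $H^2(S_1,\R)\otimes H^2(S_2,\R)$ is $2\beta_1\otimes\beta_2$.

Suppose $W$ lies in neither $H^2(S_i,\R)$. Then $\beta_1\otimes\beta_2\ne0$ for $\beta$ in a dense open subset of $W$, and by \eqref{eqW} these tensors are all proportional. So the $\beta_1$ lie in one line, and the $\beta_2$ lie in one line, giving $\dim W\le2$. This contradicts \eqref{eqW}.

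After relabelling we therefore have $W\subseteq H^2(S_1,\R)$. By \eqref{eqW}, $[F]=\kappa[\{s\}\times S_2]$ in $H_4(X,\R)$ for some $\kappa\ne0$. Orient $S_2$ so that $\kappa>0$, and let $v$ be the pullback of its volume form to $X$. Both $\Phi$ and $v$ are calibrations, so
\[
\vol(F)=\int_F\Phi=\kappa\int_{\{s\}\times S_2}\Phi\le\kappa\vol(S_2)=\int_Fv\le\vol(F).
\]
Equality holds throughout, so $F$ is calibrated by $v$. Thus $TF=TS_2$ at every point of $F$, and $F$ is a slice $\{s\}\times S_2$. This applies to every fibre, and completes the proof of Theorem \ref{thmC}.

\end{document}
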